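\documentclass[runningheads,envcountsame,a4paper]{llncs}

\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newcommand{\Alp}{\mathrm{Alph}}
\newcommand{\Class}{\mathrm{Class}}

\title{Counting the squares of a finite word by deleting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Writing a word twice produces a \emph{square}. Brlek and Li settled a conjecture of Fraenkel and Simpson by showing that a finite word $w$ has at most $|w|-|\Alp(w)|+1$ distinct square factors, the empty one included. We give a short, self-contained proof: for each nonempty square, one edge can be deleted from the Rauzy graph of $w$ without splitting a component. The proof needs no linear algebra, no Fine--Wilf theorem and no case analysis on exponents.
\end{abstract}

\section{Introduction}

A basic question about a pattern is how many different instances of it fit into a word of length $n$. For palindromes the answer is $n+1$, and the reason is brief: appending a letter creates at most one new palindrome~\cite{DJP}.

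Squares resisted much longer, since one letter can create two of them. Fraenkel and Simpson~\cite{FS} bounded the number of distinct nonempty squares by $2n$ and conjectured the bound $n$. Their estimate was lowered to $2n-\Theta(\log n)$ by Ilie~\cite{Ilie}, to $\frac{95}{48}n$ by Lam~\cite{Lam}, to $\frac{11}{6}n$ by Deza, Franek and Thierry~\cite{DFT}, and to $\frac32n$ by Thierry~\cite{Thierry}. Brlek and Li~\cite{BL} then proved the conjecture in the following sharper form.

\begin{theorem}\label{th:main}
Let $w$ be a finite word, let $\Alp(w)$ be its set of letters, and let $S(w)$ be the number of its distinct square factors, including the empty word. Then
$$S(w)\leq |w|-|\Alp(w)|+1.$$
\end{theorem}

Their proof groups the squares into classes and assigns to them linearly independent circuits in Rauzy graphs. Li, Pachocki and Radoszewski~\cite{LPR} extended it to higher powers. Tomita, Guo and I~\cite{TGI} recast it in terms of Lyndon words, and Hamai~\cite{Hamai} adapted that version to circular words. Sections~2 and~3 of~\cite{TGI} contain the simplest earlier proof that we know.

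We keep the Rauzy graph and the classes of~\cite{BL}. The edges that we delete are the ``anchors'' of~\cite{TGI}, where the fact that Lyndon words are unbordered is also used. What we simplify is the two steps that carry the work in these papers.
\begin{itemize}
\item A class of size $t$ has to supply $t$ circuits. In~\cite{BL} this takes two lemmas, according to the largest exponent in the class. In~\cite{LPR,TGI,Hamai} one first describes the class exactly and then studies the rotations that attain the largest exponent. Lemma~\ref{lem:class} reaches the same conclusion from one observation, valid for all exponents at once: suitably aligned, the members of a class end at different positions.
\item The circuits have to be counted. In~\cite{BL,TGI,Hamai} one proves that their lexicographically extreme edges are distinct, deduces linear independence, and applies the theorem on the cyclomatic number. We instead delete edges as in the usual construction of a spanning forest, taking the classes in order of decreasing period. No vectors appear, and edges are never compared.
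\end{itemize}

The plan is as follows. In Section~\ref{sec:graph} we see that at most $|w|-|\Alp(w)|$ edges can be deleted from the Rauzy graph if its components are to stay connected. In Section~\ref{sec:delete} we delete in this way at least as many edges as there are nonempty squares.

\section{Preliminaries}

The length of a word $u$ is written $|u|$, and $u[i..j]$ is its \emph{factor} running from position $i$ to position $j$, positions being numbered from $1$. The words $uv$ and $vu$ are \emph{conjugate}. A nonempty word is \emph{bordered} if one of its nonempty proper prefixes is also a suffix, and \emph{unbordered} otherwise.

For a nonempty word $z$, put $z^\omega=zzz\cdots$. The factors of $z^\omega$ of length $h|z|$ are the conjugates of $z^h$. Every factor of $z^\omega$ longer than $z$ is bordered, because erasing its first $|z|$ letters or its last $|z|$ letters leaves the same word.

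The next lemma is a classical fact about Lyndon words (see~\cite{Lothaire}). We prove it for completeness.

\begin{lemma}\label{lem:unbordered}
Every nonempty word is conjugate to a power of an unbordered word.
\end{lemma}

\begin{proof}
Let $y$ be its least conjugate in a lexicographic order $\preceq$. Let $z$ be the shortest nonempty word that is both a prefix and a suffix of $y$, possibly $y$ itself. Then $z$ is unbordered. Write $y=zu=vz$. Since $zv$ and $uz$ are conjugates of $y$, we have $zu\preceq zv$ and $vz\preceq uz$, so $u=v$. Thus $zy=yz$, and therefore $y$ is a prefix of $z^\omega$, say $y=z^hz'$ with $z'$ a proper prefix of $z$. The word $z'$ is a prefix and a suffix of $y$ and is shorter than $z$, so it is empty.
\qed
\end{proof}

Our graphs are undirected and may have loops and multiple edges. A graph with $N$ vertices and $M$ edges has at least $N-M$ connected components, since adding an edge lowers the number of components by at most one.

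\section{The Rauzy graph and its components}\label{sec:graph}

Fix a word $w$. Its \emph{Rauzy graph} $\Gamma(w)$ has a vertex for each nonempty factor of $w$ and an edge for each factor of length at least $2$. An edge $e$ of length $m$ joins the vertices $e[1..m-1]$ and $e[2..m]$.

\begin{lemma}\label{lem:count}
If $d$ edges can be deleted from $\Gamma(w)$ without splitting a component, then $d\leq |w|-|\Alp(w)|$.
\end{lemma}

\begin{proof}
Edges join vertices of equal length, and sliding a window along $w$ connects all the vertices of a given length. So $\Gamma(w)$ has $|w|$ components, both before and after the deletion. If it has $N$ vertices, then $N-|\Alp(w)|-d$ edges remain. Hence $|w|\geq |\Alp(w)|+d$.
\qed
\end{proof}

\section{Deleting an edge for each nonempty square}\label{sec:delete}

For a nonempty word $z$, let $\Class(z)$ be the set of factors of $w$ that are conjugate to one of $z^2,z^3,z^4,\dots$. Conjugate words have the same class.

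\begin{lemma}\label{lem:class}
If $|z|=p$ and $|\Class(z)|=t\geq1$, then every factor of $z^\omega$ of length at most $p+t$ is a factor of $w$.
\end{lemma}

\begin{proof}
It suffices to treat a factor $f$ of length $p+t$. Choose a suffix $Z$ of $z^\omega$ in which $f$ starts at position $p$, so that $f=Z[p..2p+t-1]$. By periodicity, each member of $\Class(z)$ can be written as $Z[i..j]$ with $1\leq i\leq p$. Its length is a multiple of $p$ and is at least $2p$, so $i\equiv j+1\pmod p$ and $j\geq2p$. In particular $j$ determines $i$. The $t$ members therefore end at $t$ different positions $j\geq 2p$, and one of them has $j\geq2p+t-1$. This member contains $f$.
\qed
\end{proof}

\begin{lemma}\label{lem:delete}
At least $S(w)-1$ edges can be deleted from $\Gamma(w)$ without splitting a component.
\end{lemma}

\begin{proof}
If $x$ is conjugate to $z^h$, then $xx$ is conjugate to $z^{2h}$. By Lemma~\ref{lem:unbordered}, we can thus cover the nonempty squares of $w$ by nonempty classes $\Class(z_1),\dots,\Class(z_k)$, where the $z_i$ are unbordered and pairwise nonconjugate. Number them so that $|z_1|\geq\dots\geq|z_k|$, and put $t_i=|\Class(z_i)|$. Then
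\begin{equation}\label{eq:avoid}
z_j\text{ is not a factor of }z_i^\omega\quad\text{for }j<i,
\end{equation}
since otherwise $z_j$ would be bordered (if $|z_j|>|z_i|$) or conjugate to $z_i$ (if $|z_j|=|z_i|$).

For $i=1,\dots,k$ in turn, delete one by one the edges given by the prefixes of $z_i^\omega$ of lengths $|z_i|+1,\dots,|z_i|+t_i$.

Consider the moment just before the prefix $e$ of $z_i^\omega$ of length $m$ is deleted. By Lemma~\ref{lem:class}, all factors of $z_i^\omega$ of length $m$ are edges of $\Gamma(w)$. They are all still present: an edge deleted earlier either has another length, or begins with some $z_j$ with $j<i$ and is excluded by~\eqref{eq:avoid}. Now slide a window of length $m$ along $z_i^\omega$. This gives a walk that starts with $e$ and, by periodicity, uses $e$ again. The part of the walk between the first two uses of $e$ joins the ends of $e$ and avoids $e$. (It is empty if $e$ is a loop.) So deleting $e$ splits no component.

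Altogether we delete $t_1+\dots+t_k\geq S(w)-1$ edges.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
Lemmas~\ref{lem:delete} and~\ref{lem:count} give $S(w)-1\leq|w|-|\Alp(w)|$.
\qed
\end{proof}

\begin{remark}
The classes may be chosen to cover all nonempty factors of the form $x^h$ with $h\geq2$. The same proof then bounds their total number by $|w|-|\Alp(w)|$, which is a result of~\cite{LPR}.
\end{remark}

\begin{example}
The word $w=abaaabaabaaaba$ has seven nonempty squares and one cube. The table lists the classes in the order in which they are treated.
$$
\begin{array}{|c|l|l|}
\hline
z_i & \ \Class(z_i) & \ \text{deleted edges}\\
\hline
\ aaabaab\ & \ (abaaaba)^2 & \ aaabaaba\\
aaab & \ (abaa)^2,\ (aaba)^2 & \ aaaba,\ aaabaa\\
aab & \ (aab)^2,\ (aba)^2,\ (baa)^2\ & \ aaba,\ aabaa,\ aabaab\ \\
a & \ a^2,\ a^3 & \ aa,\ aaa\\
\hline
\end{array}
$$
Below is the component of $\Gamma(w)$ whose vertices have length $4$, with the deleted edges dashed.
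\begin{center}
\begin{tikzpicture}[v/.style={draw,rounded corners,inner sep=3pt}]
\node[v] (A) at (0,0.8) {$abaa$};
\node[v] (B) at (-3,0.8) {$baaa$};
\node[v] (C) at (-3,-0.8) {$aaab$};
\node[v] (D) at (0,-0.8) {$aaba$};
\node[v] (E) at (3,0) {$baab$};
\draw (A) -- node[above] {$abaaa$} (B);
\draw (B) -- node[left] {$baaab$} (C);
\draw[dashed] (C) -- node[below] {$aaaba$} (D);
\draw[dashed] (D) -- node[left] {$aabaa$} (A);
\draw (A) -- node[above,sloped] {$abaab$} (E);
\draw (E) -- node[below,sloped] {$baaba$} (D);
\end{tikzpicture}
\end{center}
The four-edge cycle comes from $(aaab)^\omega$ and the triangle from $(aab)^\omega$. The edge $aaaba$ is deleted first. It begins with the unbordered word $aaab$, so it cannot lie on the triangle, which is still intact when $aabaa$ is deleted.
\end{example}

\end{document}
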